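\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newcommand{\Idl}{\operatorname{Id}^{\ell}_{\mathrm c}}
\newcommand{\Idr}{\operatorname{Id}^{\mathrm r}_{\mathrm c}}
\newcommand{\Id}{\operatorname{Id}_{\mathrm c}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coz}{\operatorname{coz}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\lex}{\times_{\mathrm{lex}}}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}
\newcommand{\ba}{\mathbf a}
\newcommand{\xl}{\boldsymbol\ell}
\newcommand{\xR}{\mathbf R}
\newcommand{\xSl}{\mathbf S\boldsymbol\ell}
\newcommand{\xSR}{\mathbf{SR}}
\newcommand{\xCN}{\mathbf{CN}}
\newcommand{\Linf}{\mathscr L_{\infty,\lambda}}

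\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title[Seven kinds of completely normal spectral spaces]
{Real spectra, $\ell$-spectra, and their subspaces:\\ seven indistinguishable cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real spectra of commutative unital rings, $\ell$-spectra of Abelian lattice-ordered groups with order-unit, and the spectral subspaces of either, form four classes of completely normal spectral spaces. The containments among them, determined by Wehrung, allow seven combinations of memberships. We prove the following:
\begin{enumerate}[\upshape(1)]
\item All seven combinations occur. In particular, an $\ell$-spectrum may be a spectral subspace of a real spectrum without being a real spectrum.
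\item For every infinite cardinal $\lambda$, the seven witnesses can be chosen with pairwise $\Linf$-equivalent Stone duals.
\item A real spectrum whose dual has countably based differences need not be an $\ell$-spectrum.
\item A spectral space whose dual is Cevian and has countably based differences need not be a spectral subspace of an $\ell$-spectrum.
\item A spectral retract of an $\ell$-spectrum need not be an $\ell$-spectrum.
\end{enumerate}
The spaces in (3), (4), (5) have $\aleph_2$ compact open subsets, which is the least possible number. Item (5) answers a question of Wehrung.
\end{abstract}

\maketitle

\section{Introduction}

We compare five classes of spectral spaces, in the notation of Wehrung~\cite{W17}:
\begin{itemize}
\item $\xCN$ consists of the completely normal spectral spaces;
\item $\xl$ consists of the $\ell$-spectra of Abelian lattice-ordered groups (\emph{$\ell$-groups}) with order-unit;
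\item $\xR$ consists of the real spectra of commutative unital rings;
\item $\xSl$ and $\xSR$ consist of the spectral subspaces of members of $\xl$ and of $\xR$, respectively.
\end{itemize}
The main result of \cite{W17} is that $\xR\subsetneqq\xSR\subsetneqq\xSl\subsetneqq\xCN$, while $\xR\not\subseteq\xl$ and $\xl\not\subseteq\xSR$. Thus $\xCN$ is divided into the seven \emph{regions} of Table~\ref{T:regions}. Our main theorem states that all of them are inhabited, and that no infinitary language $\Linf$ separates any two of them.

\begin{table}[htb]
\[
\begin{array}{c|c|c|c|c}
 & \xR & \xSR\setminus\xR & \xSl\setminus\xSR & \xCN\setminus\xSl\\ \hline
\text{in }\xl & \mathrm{I} & \mathrm{III} & \mathrm{V} & \text{(empty)}\\ \hline
\text{not in }\xl & \mathrm{II} & \mathrm{IV} & \mathrm{VI} & \mathrm{VII}
\end{array}
\]
\caption{The seven regions}\label{T:regions}
\end{table}

We identify a spectral space with its Stone dual, the lattice of its compact open subsets. Cardinalities and logical properties always refer to that lattice. Two necessary conditions, recalled in Section~\ref{S:basic}, have guided the subject: members of $\xl$ have \emph{countably based differences}, and members of $\xSl$ are \emph{Cevian}. Besides \cite{W17}, the closest earlier results are the following.
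\begin{itemize}
\item Delzell and Madden~\cite{DM} proved that $\xR\neq\xCN$. Mellor and Tressl~\cite{MT} proved that no class between $\xR$ and $\xSR$ is $\Linf$-definable.
\item Every countable member of $\xCN$ lies in $\xl\cap\xR$ (Wehrung~\cite{MV1,RAlg}). A member of $\xCN$ of cardinality at most $\aleph_1$ always lies in $\xSl$, and it lies in $\xl$ iff it has countably based differences (Plo\v s\v cica and Wehrung~\cite{PW1,PW2}).
\item Wehrung~\cite{Ceva} found a non-Cevian member of $\xCN$, of cardinality $\aleph_2$, with countably based differences. He went on to prove that no class between $\xl$ and $\xSl$ is closed under $\Linf$-equivalence~\cite{NonElt}, or is co-projective~\cite{Proj}.
\item Plo\v s\v cica~\cite{Plo} found a Cevian lattice outside $\xl$, with countably based differences, of cardinality $(2^{\aleph_0})^+$. To our recollection, Wehrung has also announced in lectures such a lattice outside $\xSl$, of cardinality $\aleph_4$, under a fragment of the Generalized Continuum Hypothesis.
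\end{itemize}

These non-definability theorems treat one kind of spectrum at a time. They leave open whether $\xl$ is definable \emph{within} $\xR$, or $\xR$ within $\xl$, or either class within the class of its subspaces. Indeed, the member of $\xR\setminus\xl$ built in \cite{W17} fails to have countably based differences, and this is detected by one $\mathscr L_{\omega_1,\omega_1}$ sentence. We prove the following in ZFC.
\begin{itemize}
\item \emph{For every infinite cardinal $\lambda$, there are seven pairwise $\Linf$-equivalent lattices, one in each region, all Cevian and with countably based differences} (Theorem~\ref{T:main}). This strengthens each of the four non-containments of \cite{W17}, and it implies the statements on $\Linf$ quoted above from \cite{MT,NonElt}. We do not address co-projectivity.
\item Region III, for which we know of no earlier example, has a member of cardinality $\aleph_2$ (Theorem~\ref{T:III}).
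\item The least cardinality of a member of $\xR\setminus\xl$ with countably based differences is $\aleph_2$. So is the least cardinality of a Cevian lattice outside $\xSl$ with countably based differences (Corollary~\ref{C:sharp}).
\item The class $\xl$ is not closed under retracts, and the least counterexample has cardinality $\aleph_2$ (Theorem~\ref{T:retract}). The question is recorded as open at the end of \cite{Ceva}.
\end{itemize}

All our examples but one are \emph{condensates}, in the spirit of Gillibert and Wehrung~\cite{GW}, of cube-shaped diagrams. The idea of twisting a cube, and of detecting the twist through a Ceva configuration, is due to Wehrung~\cite{Ceva,NonElt}. We form the condensate over a product of three ordinals. This gives $\Linf$-equivalence from finite products and directed unions alone, so we can control groups and rings at the same time. The remaining example (Section~\ref{S:chain}) uses a counting obstruction that goes back to \cite{DM,MT} and \cite[\S~6]{W17}.

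\section{Basic concepts}\label{S:basic}

Lattices are bounded and distributive, and their homomorphisms preserve the bounds. We write $\two=\{0<1\}$, $\three=\{0<\ba<1\}$, and $\oplus$ for ordinal sum. All $\ell$-groups are Abelian, and all $f$-rings are commutative and unital. The set on which a function $f$ is nonzero is denoted by $\coz f$.

\subsection{Representable lattices}
For an $\ell$-group $A$, let $\Idl A$ be the lattice of its principal $\ell$-ideals $\seq x$. Here $\seq x\leq\seq y$ iff $|x|\leq n|y|$ for some $n\geq1$. For an $f$-ring $A$, let $\Idr A$ be the lattice of its principal radical $\ell$-ideals $\seq x$. Here $\seq x\leq\seq y$ iff $|x|^n\leq c|y|$ for some $n\geq1$ and $c\in A^+$. We write $\Id A$ when treating both cases together.

We use the following facts from \cite[\S\S~3--5]{W17}. Up to isomorphism, $\xl$ is the class of bounded lattices of the form $\Idl A$, and $\xR$ is the class of lattices of the form $\Idr A$. The classes $\xSl$ and $\xSR$ consist of their respective homomorphic images, and $\xSR\subseteq\xSl\subseteq\xCN$. Both functors preserve finite products and directed colimits.

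A lattice has \emph{countably based differences} if each set $\{x\mid a\leq b\vee x\}$ has a countable coinitial subset. It is \emph{Cevian} if it carries a binary operation $\sd$ with
\[
x\leq y\vee(x\sd y),\qquad (x\sd y)\wedge(y\sd x)=0,\qquad x\sd z\leq(x\sd y)\vee(y\sd z).
\]
Cevian lattices are completely normal. Members of $\xl$ have countably based differences, and members of $\xSl$ are Cevian; see \cite{Ceva}.

A homomorphism $\varphi\colon D\to E$ is \emph{closed} if, whenever $\varphi(a)\leq\varphi(b)\vee c$, there is $x\in D$ with $a\leq b\vee x$ and $\varphi(x)\leq c$. Projections are closed, and so are composites of closed maps. A map into a finite product is closed if its components are: take the meet of the witnesses.

Every map $\Idl f$ is closed~\cite{MV1}. A map $\Idr f$ is closed provided that $1$ is an order-unit of the codomain of $f$. Indeed, if $a,b,c\geq0$ and $f(a)^n\leq m(f(b)+c)$ for a positive integer $m$, then $x=\seq{(a^n-mb)^+}$ is a witness. In Section~\ref{S:cevian} we need the main theorem of \cite{PW2}.

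\begin{theorem}[Plo\v s\v cica and Wehrung]\label{T:PW}
Let $G$ be a countable $\ell$-group, $D$ a countable completely normal lattice, and $\varphi\colon\Idl G\to D$ a closed homomorphism. Then $\varphi=\iota\circ\Idl f$ for some $\ell$-homomorphism $f\colon G\to H$ and some isomorphism $\iota\colon\Idl H\to D$.
\end{theorem}

\subsection{Points, arcs, and ratios}
An \emph{ideal quotient} is a surjective homomorphism $\varphi\colon D\to E$ such that $\varphi(a)\leq\varphi(b)$ implies $a\leq b\vee d$ for some $d$ with $\varphi(d)=0$. Ideal quotients are closed under composition. If $D=\Id A$, then $E\cong\Id(A/I_\varphi)$, where $I_\varphi=\{x\mid\varphi\seq x=0\}$. In particular, $\xl$, $\xR$, $\xSl$, $\xSR$ are closed under direct factors, as well as under finite products.

A \emph{point} of $D$ is a homomorphism $\pi\colon D\to\two$. If $D=\Id A$, then $A/I_\pi$ is totally ordered (and is a domain, in the ring case). A relation holds \emph{at $\pi$} if it holds in $A/I_\pi$. Thus $g>h$ at $\pi$ iff $\pi\seq{(g-h)^+}=1$. An \emph{arc} of $D$ is an ideal quotient $\xi\colon D\to\three$. We also regard it as a point, by identifying $\ba$ with $1$.

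\begin{definition}\label{D:ratio}
Let $\xi$ be an arc of $\Id A$, and let $P=\{g\in A^+\mid\xi\seq g=\ba\}$. We define a map $v\colon P\to\RR_{>0}$, unique up to a factor.

If $A$ is an $\ell$-group, then the only proper nonzero convex subgroup of $A/I_\xi$ is Archimedean. Let $v$ be an embedding of this ordered group into $\RR$.

If $A$ is an $f$-ring, we compute in $A/I_\xi$. For $g\in P$ we have $cg<1$ for all $c$, since $\seq g\neq\seq1$. For $g,h\in P$, an inequality $g^n\leq ch$ therefore gives $g^{n+1}<h$. So $P$ lies in one Archimedean class of the multiplicative group of positive elements of the fraction field. By H\"older's Theorem, the convex subgroup generated by $P$ has a nonzero order-reversing homomorphism $v$ to $(\RR,+)$. As $2^ng<1$ for all $n$, we have $v(2)=0$.

In both cases the \emph{ratio} of $g,h\in P$ at $\xi$ is $[g:h]=v(g)/v(h)$.
\end{definition}

Clearly $[f:h]=[f:g][g:h]$. For positive integers $m$, $n$, let $t_{m,n}(g,h)$ be the term $ng-mh$ in the group case and $h^m-g^n$ in the ring case. Then
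\begin{equation}\label{E:ratio}
[g:h]>m/n\ \Longrightarrow\ t_{m,n}(g,h)>0\text{ at }\xi\ \Longrightarrow\ [g:h]\geq m/n .
\end{equation}
Hence the signs of these terms determine the ratio, and finitely many of them determine it to any prescribed precision.

\subsection{Intervals, cones, and germs}\label{Su:models}
Let $T$ be a dense chain with distinct endpoints. We denote by $\cO(T)$ the lattice of those open subsets of $T$ that are finite unions of intervals with endpoints in $T$. We set $\cE(T)=\cO(T)\oplus\{1\}$. The chain $T$ is not the disjoint union of two nonempty members of $\cO(T)$; we call this \emph{connectedness}. Each $t\in T$ defines an arc $\xi_t$ of $\cE(T)$, which sends $U\in\cO(T)$ to $\ba$ if $t\in U$, and to $0$ otherwise.

For $p\subseteq\{1,2,3\}$, let $F_p$ be the $\ell$-group of functions on $\RR_{\geq0}^p$ generated by the coordinates $x_i$. Set
\[
G_p=\ZZ\lex F_p,\qquad L_p=\Idl G_p .
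\]
By Baker--Beynon duality~\cite{Bey}, $L_p$ is the lattice of cozero sets of members of $F_p$, with a new top added. These sets are finite unions of cones defined by strict rational linear inequalities. Each rational ray defines an arc of $L_p$. Slopes identify $L_{\{i,j\}}$ with $\cE(T_\QQ)$, where $T_\QQ=\{0\}\cup\QQ_{>0}\cup\{\infty\}$.

We use basic semialgebraic geometry as in \cite{BCR}. This includes the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}: if $f$, $g$ are continuous semialgebraic functions on a closed bounded semialgebraic set over a real closed field, and $\coz f\subseteq\coz g$, then $|f|^n\leq c|g|$ for some $n$ and some constant $c$.

Let $\kk$ be the field of real algebraic numbers. Let $A_p$ be the $f$-ring of germs at the origin of continuous semialgebraic functions $\kk_{\geq0}^p\to\kk$. It is countable, and $1$ is an order-unit. By the \L ojasiewicz inequality,
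\[
R_p=\Idr A_p
\]
is the lattice of germs of relatively open semialgebraic subsets of $\kk_{\geq0}^p$.

Let $\Gamma$ be the set of germs at $0^+$ of positive semialgebraic functions tending to $0$. It is a group under composition. Eventual comparison is a total order on $\Gamma$, invariant under left and right translations, and it makes $\Gamma$ a countable dense chain without endpoints. Set $T_\Gamma=\{0\}\cup\Gamma\cup\{\infty\}$. The half-branches at the origin of the $(x_i,x_j)$-quadrant are the two axes and the graphs $x_j=\gamma(x_i)$, for $\gamma\in\Gamma$. Apart from the origin, a semialgebraic germ in the quadrant is a finite union of half-branches and of sectors between half-branches. This identifies $R_{\{i,j\}}$ with $\cE(T_\Gamma)$. We single out three elements of $\Gamma$:
\[
\sigma_1(t)=t,\qquad\sigma_2(t)=2t,\qquad\sigma_3(t)=t^2 .
\]

Observe that $L_\varnothing=R_\varnothing=\two$ and $L_{\{i\}}=R_{\{i\}}=\three$. For $p\subseteq q$, both families have \emph{pullback} maps from index $p$ to index $q$, and \emph{restriction} maps from $q$ to $p$, which set the extra variables to zero.

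\subsection{Infinitary equivalence}
Write $D\equiv_\lambda D'$ if there is a nonempty family of isomorphisms, from sublattices of $D$ onto sublattices of $D'$, with the following property: given a member of the family and fewer than $\lambda$ elements of $D$ (resp., $D'$), some extension in the family has these elements in its domain (resp., range). This implies that $D$ and $D'$ satisfy the same $\Linf$ sentences \cite[Chapter~5]{Dic}. The relation $\equiv_\lambda$ is evidently compatible with finite products.

\section{Condensates over a plank}\label{S:plank}

Until the end of Section~\ref{S:cevian}, we fix an infinite regular cardinal $\lambda$. Set $\kappa_1=\lambda$, $\kappa_2=\lambda^+$, $\kappa_3=\lambda^{++}$, and
\[
Y=[0,\kappa_1]\times[0,\kappa_2]\times[0,\kappa_3],\qquad \supp y=\{i\mid y_i<\kappa_i\}\quad(y\in Y).
\]
A \emph{grid} consists of a partition of each $[0,\kappa_i]$ into finitely many clopen intervals. Its \emph{cells} are the products $I_1\times I_2\times I_3$ of such intervals. The \emph{type} of this cell is $\{i\mid\kappa_i\notin I_i\}$.

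A \emph{cube} is a commutative diagram $\vec D=(D_p,\delta_p^q\mid p\subseteq q\subseteq\{1,2,3\})$ of algebras, possibly with no operations. We abbreviate $\{1,2\}$ to $12$, and so on. We call $12$, $13$, $23$ the \emph{faces}, and $D_{123}$ the \emph{top node}.

\begin{definition}
The \emph{plank} $\Pl_\lambda\vec D$ is the subalgebra of $\prod_{y\in Y}D_{\supp y}$ consisting of all $s$ that are \emph{adapted} to some grid, in the following sense: for every cell, of type $p$ say, there is $d\in D_p$ such that $s(y)=\delta_p^{\supp y}(d)$ throughout the cell.
\end{definition}

\begin{lemma}\label{L:basic}
Let $\vec D$ be a cube of nontrivial countable lattices.
\begin{enumerate}[\upshape(1)]
\item $\Pl_\lambda\vec D$ has cardinality $\lambda^{++}$, and evaluation at any $y\in Y$ is an ideal quotient onto $D_{\supp y}$.
\item If all $\delta_p^q$ are closed, then $\Pl_\lambda\vec D$ has countably based differences.
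\item If $\vec D\cong\Id\vec A$ for a cube $\vec A$ of $\ell$-groups or $f$-rings, then $\Pl_\lambda\vec D\cong\Id\Pl_\lambda\vec A$.
\end{enumerate}
Moreover, $\Pl_\lambda$ is a functor, and it sends componentwise surjective morphisms of cubes to surjections.
\end{lemma}

\begin{proof}
A cell of type $p$ contains a point with support $p$. So the elements adapted to a given grid form a finite product of nodes $D_p$, with one factor for each cell. The plank is the directed union of these products, and each component of a transition map is a projection followed by some $\delta_p^q$. This gives everything except the claim on evaluations.

Any grid can be refined so that the cell $Q$ containing $y$ has type $\supp y$. Hence evaluation at $y$ is onto. If $s$, $s'$ are adapted to such a grid and $s(y)\leq s'(y)$, then $s\leq s'\vee d$, where $d$ is $0$ on $Q$ and $1$ elsewhere.
\end{proof}

The next lemma says that $\Linf$ sees only one face at a time.

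\begin{lemma}\label{L:equiv}
Let $\vec D$ and $\vec D'$ be cubes of lattices that coincide below their top nodes. Suppose that for each face $p$ there is an isomorphism $\theta_p\colon D_{123}\to D'_{123}$ with $\theta_p\circ\delta_p^{123}={\delta'}_p^{123}$. Then $\Pl_\lambda\vec D\equiv_\lambda\Pl_\lambda\vec D'$.
\end{lemma}

\begin{proof}
For $|p|\leq1$, set $\theta_p=\theta_q$ for some face $q\supseteq p$. The assumed equation then holds for all $p\neq123$.

Let $\beta\in\kappa_1\times\kappa_2\times\kappa_3$. For $y\in Y$, obtain $y^\beta$ from $y$ by replacing each coordinate $y_i>\beta_i$ by $\kappa_i$. Let $P_\beta$ consist of all $s\in\Pl_\lambda\vec D$ such that $s(y)=\delta_{\supp y^\beta}^{\supp y}(s(y^\beta))$ for all $y$. Define $P'_\beta$ likewise. These sublattices increase with $\beta$. By regularity, any fewer than $\lambda$ elements of either plank lie in one of them.

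Restriction identifies $P_\beta$ with the product, over all $p$, of the lattices of locally constant maps $\prod_{i\in p}[0,\beta_i]\to D_p$. Set $Y_\beta=\prod_{i=1}^3[0,\beta_i]$. Every locally constant map $c\colon Y_\beta\to\{\theta_{12},\theta_{13},\theta_{23}\}$ thus defines an isomorphism $\Theta_c\colon P_\beta\to P'_\beta$. It applies $c(y)$ at each $y\in Y_\beta$, and it is the identity on the factors with $p\neq123$.

Let $\beta'\geq\beta$. Extend $c$ to a locally constant map $c'$ on $Y_{\beta'}$ by setting $c'(y)=\theta_{\supp y^\beta}$ for $y\notin Y_\beta$. For such $y$, for $p=\supp y^\beta$, and for $s\in P_\beta$,
\[
\Theta_{c'}(s)(y)=\theta_p\delta_p^{123}(s(y^\beta))={\delta'}_p^{123}(s(y^\beta))=\Theta_c(s)(y).
\]
The two sides also agree on $Y_\beta$, and at all $y$ with $\supp y\neq123$. As both lie in $P'_{\beta'}$, they are equal. So $\Theta_{c'}$ extends $\Theta_c$, and the maps $\Theta_c$ form the required family.
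\end{proof}

All our cubes of lattices will have $D_\varnothing=\two$ and $D_1=D_2=D_3=\three$. We write $\ba_i$ for the middle element of $D_i$ and for its images in the higher nodes.

Let $A$ be an $\ell$-group or an $f$-ring, and let $\mu\colon\Id A\to\Pl_\lambda\vec D$ be a surjective homomorphism. Given $y\in\kappa_1\times\kappa_2\times\kappa_3$, let $y|p$ be obtained by replacing $y_k$ with $\kappa_k$ for all $k\notin p$. Let $\mu_p\colon\Id A\to D_p$ be $\mu$ followed by evaluation at $y|p$.

\begin{definition}
A \emph{configuration} consists of such a $y$ and of elements $g_1,g_2,g_3\in A^+$ with $\mu_p\seq{g_i}=\ba_i$ whenever $i\in p$. It \emph{respects} a binary term $t$, without parameters, \emph{on the face $ij$} if
\[
\mu_{123}\seq{t(g_i,g_j)^{\pm}}=\delta_{ij}^{123}\mu_{ij}\seq{t(g_i,g_j)^{\pm}}\qquad\text{for both signs}.
\]
\end{definition}

Given a configuration, we regard points of $D_p$ as points of $\Id A$, through $\mu_p$. If $\mu$ is an isomorphism, then arcs of $D_p$ become arcs of $\Id A$, by Lemma~\ref{L:basic}(1). The \emph{trace} on $ij$ of a point or arc $\pi$ of $D_{123}$ is $\pi\circ\delta_{ij}^{123}$. If $t$ is respected on $ij$, then $t(g_i,g_j)$ has the same sign at $\pi$ as at its trace.

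The following lemma plays the role that Kuratowski's Free Set Theorem has in \cite[\S~7]{W17}.

\begin{lemma}\label{L:config}
There is a family of configurations, indexed by $\alpha<\lambda$, such that
\begin{enumerate}[\upshape(1)]
\item $g_2$, $g_3$, and $\mu_{23}$ do not depend on $\alpha$;
\item every term is respected on $12$ and on $13$, for every $\alpha$;
\item every term is respected on $23$ for all large enough $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta<\kappa_i$, pick $g_{i,\eta}\in A^+$ such that $\mu\seq{g_{i,\eta}}$ has value $\ba_i$ at all $z\in Y$ with $z_i\leq\eta$, and $0$ elsewhere. Every $y\in\kappa_1\times\kappa_2\times\kappa_3$ then defines a configuration, with $g_i=g_{i,y_i}$.

Let $\{i,j,k\}=\{1,2,3\}$, and fix $y_i$, $y_j$, and $t$. The two elements $\mu\seq{t(g_i,g_j)^\pm}$ are adapted to a common grid. So there is $b_k(y_i,y_j,t)<\kappa_k$ such that $t$ is respected on $ij$ whenever $y_k>b_k(y_i,y_j,t)$.

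The function $b_3$ takes at most $\kappa_2$ values; choose $y_3<\kappa_3$ above all of them. For this $y_3$ there are at most $\kappa_1$ values $b_2(y_1,y_3,t)$; choose $y_2<\kappa_2$ above all of them. The configurations defined by $(\alpha,y_2,y_3)$ are as required.
\end{proof}

\begin{lemma}\label{L:zero}
Suppose that $D_{ij}=\cE(T)$, and that $\ba_i$, $\ba_j$ are the complements of the two endpoints of $T$. For any configuration and any integer $q\geq1$, the set
\[
Z_{ij}^q=\{t\in T\mid g_j=qg_i\text{ at the point }\xi_t\text{ of }D_{ij}\}
\]
is nonempty, contains neither endpoint, and has a largest element.
\end{lemma}

\begin{proof}
Its complement is the union of the sets $\mu_{ij}\seq{(g_j-qg_i)^\pm}$. These are disjoint members of $\cO(T)$, and each contains an endpoint. Apply connectedness.
\end{proof}

\section{A real-representable, non-$\ell$-representable lattice}\label{S:II}

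\begin{notation}
Let $T=\{0\}\cup\Delta\cup\{\infty\}$, where $\Delta$ is a countable dense chain without endpoints. Let $h=(h_1,h_2,h_3)$ be a triple of automorphisms of $T$, with $h_1=\mathrm{id}$. The cube $\vec C(h)$ has nodes
\[
C_\varnothing=\two,\quad C_i=\three,\quad C_{12}=\three^3,\quad C_{13}=C_{23}=\cE(T),\quad C_{123}=\cE(T)^3 .
\]
In $C_{12}$ we set $\ba_1=\ba_2=(\ba,\ba,\ba)$. In $C_{i3}$, for $i=1,2$, we set $\ba_i=(0,\infty]$ and $\ba_3=[0,\infty)$. The map $\delta_{12}^{123}$ acts on each factor by $\ba\mapsto(0,\infty]$. The map $\delta_{13}^{123}$ is the diagonal. Finally, $\delta_{23}^{123}(U)=(h_m^{-1}[U])_{m=1,2,3}$ for $U\in\cO(T)$.
\end{notation}

\begin{lemma}\label{L:C}
\hfill
\begin{enumerate}[\upshape(1)]
\item If $\Delta=\QQ_{>0}$ and each $h_m$ is multiplication by a positive integer $n_m$, then $\Pl_\lambda\vec C(h)\in\xl$.
\item If $\Delta=\Gamma$ and each $h_m$ is left translation by some $\tau_m\in\Gamma$, then $\Pl_\lambda\vec C(h)\in\xR$.
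\item For every $h$, the lattice $\Pl_\lambda\vec C(h)$ has countably based differences and is $\equiv_\lambda$ to a member of $\xl\cap\xR$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), place $G_1^3$ at $12$, $G_{13}^3$ at $123$, and $G_p$ at every other $p$. The arrows are the pullbacks, combined with the substitution $x_2=n_mx_1$ in the $m$th factor. Parametrize the face $i3$ by $x_i/x_3$. Then $\Idl$ sends this cube to $\vec C(h)$. For (2), use the rings $A_p$, the substitutions $x_2=\tau_m(x_1)$, and the half-branches $x_i=\gamma(x_3)$. In both cases Lemma~\ref{L:basic}(3) applies.

For (3), let $e=(\mathrm{id},\mathrm{id},\mathrm{id})$. The chains $\Delta$, $\QQ_{>0}$, and $\Gamma$ are isomorphic. Hence, by the above, $\vec C(e)$ has closed arrows and its plank lies in $\xl\cap\xR$. Lemma~\ref{L:equiv} applies to $\vec C(e)$ and $\vec C(h)$, with $\theta_{12}=\theta_{13}=\mathrm{id}$ and with $\theta_{23}$ induced by the maps $h_m^{-1}$. These isomorphisms also show that $\vec C(h)$ has closed arrows.
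\end{proof}

\begin{lemma}\label{L:eigen}
Let $\mu\colon\Id A\to\Pl_\lambda\vec C(h)$ be an isomorphism, and take the configurations of Lemma~\textup{\ref{L:config}}. For $t\in\Delta$, let $r(t)$ be the ratio $[g_2:g_3]$ at the arc $\xi_t$ of $C_{23}$. Then there are positive reals $d_m$ such that $r(h_m(t))=d_m\,r(t)$ for all $t\in\Delta$ and all $m$.
\end{lemma}

\begin{proof}
Consider the arc $\xi_t$ on the $m$th factor of $C_{123}$. Its traces on $12$, $13$, $23$ are the $m$th projection, $\xi_t$, and $\xi_{h_m(t)}$, respectively. We compute ratios at this arc in the $\alpha$th configuration.

By Lemma~\ref{L:config}(2) and \eqref{E:ratio}, $[g_2:g_1]$ is a number $c^\alpha_m$ independent of $t$, and $[g_1:g_3]$ is a number $s^\alpha(t)$ independent of $m$. By Lemma~\ref{L:config}(3) and \eqref{E:ratio}, their product $[g_2:g_3]$ tends to $r(h_m(t))$ as $\alpha\to\lambda$. Hence $r(h_m(t))/r(t)=\lim_\alpha c_m^\alpha/c_1^\alpha$, which does not depend on $t$.
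\end{proof}

\begin{theorem}\label{T:II}
There is a lattice in $\xR\setminus\xl$, of cardinality $\lambda^{++}$ and with countably based differences, which is $\equiv_\lambda$ to a member of $\xl\cap\xR$.
\end{theorem}

\begin{proof}
Take $\Delta=\Gamma$ and $h_m(\gamma)=\sigma_m\gamma$. By Lemmas~\ref{L:basic} and~\ref{L:C}, we only need to show that $\Pl_\lambda\vec C(h)\notin\xl$. Suppose otherwise, and apply Lemma~\ref{L:eigen}. From $\sigma_3\sigma_2=\sigma_2\sigma_2\sigma_3$ we get $d_3d_2=d_2^2d_3$, so $d_2=1$.

In the group case the map $v$ of Definition~\ref{D:ratio} is an embedding, so $Z_{23}^1=\{\gamma\in\Gamma\mid r(\gamma)=1\}$. This set is therefore closed under $\gamma\mapsto\sigma_2\gamma$. Since $\sigma_2\gamma>\gamma$, it has no largest element. This contradicts Lemma~\ref{L:zero}.
\end{proof}

\section{An $\ell$-representable lattice in $\xSR\setminus\xR$}\label{S:III}

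In this section $T=T_\QQ$ and $h_m(x)=mx$, for $m=1,2,3$.

\begin{lemma}\label{L:notR}
$\Pl_\lambda\vec C(h)\notin\xR$.
\end{lemma}

\begin{proof}
Suppose otherwise, and apply Lemma~\ref{L:eigen}. On the face $23$, the conditions $g_2>g_3$ and $g_2<2g_3$ define nonempty members of $\cO(T)$ that cover $T$. By connectedness, both hold on some interval $(c,c')$ with $0<c<c'<\infty$. Since $v(2)=0$, we have $r=1$ there.

By Lemma~\ref{L:eigen}, $r$ is constant on the rational points of $(wc,wc')$ for every $w=2^i3^j$ with $i,j\in\ZZ$. These $w$ are dense in $\RR_{>0}$, so the real intervals $(wc,wc')$ cover the connected space $\RR_{>0}$. Hence $r=1$ everywhere.

However, the condition $g_2<g_3^2$ defines a member of $\cO(T)$ that contains $0$. It thus holds at some $t\in\QQ_{>0}$, and there $r(t)\geq2$, a contradiction.
\end{proof}

To obtain $\vec C(h)$ as a homomorphic image, we shall make the second generator smaller than all powers of the first. Fix an $\aleph_1$-saturated real closed field $\Omega$. It contains positive infinitesimals over each of its countable subfields.

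A set $S$ of functions $T\to\Omega$ is \emph{tame} if $\{t\mid(f_1(t),\dots,f_n(t))\in W\}\in\cO(T)$ for all $f_1,\dots,f_n\in S$ and every open $W\subseteq\Omega^n$ that is semialgebraic over $\kk$. A function is \emph{flat} if, for every $x\in\QQ_{>0}$, it is constant on some interval $(x',x)$ with $x'<x$ and on some interval $(x,x'')$ with $x<x''$.

Let $K\subseteq\Omega$ be a countable real closed field, and let $x<x'$ in $\QQ_{>0}$. A \emph{$K$-ramp on $[x,x']$} is a flat isotone function $\varphi\colon T\to\Omega$ such that $\varphi^{-1}\{0\}=[0,x]$, $\varphi^{-1}\{1\}=[x',\infty]$, and $\varphi$ takes each value in $K\cap(0,1)$ exactly once.

Ramps exist. Identify the chain $[x,x']$ with the interval from $(0,0)$ to $(1,0)$ in the lexicographic product $K\times\QQ$, and set $\varphi(c,q)=c+\eta\operatorname{sgn}q$, where $\eta>0$ is infinitesimal over $K$.

\begin{lemma}\label{L:ramp}
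Let $S$ be tame, and suppose that each member of $S$ is constant on $(x,x')$ with value in $K$. Then $S\cup\{\varphi\}$ is tame for every $K$-ramp $\varphi$ on $[x,x']$.
\end{lemma}

\begin{proof}
Let $f$ be a tuple from $S$, with value $c$ on $(x,x')$. Let $W$ be open and semialgebraic over $\kk$, and set $U=\{t\mid(f(t),\varphi(t))\in W\}$. For $i=0,1$, the set $U_i=\{t\mid(f(t),i)\in W\}$ belongs to $\cO(T)$. So does $V=\{t\mid(c,\varphi(t))\in W\}$, being the preimage under $\varphi$ of a finite union of open intervals with endpoints in $K\cup\{\pm\infty\}$.

The set $U$ agrees with $U_0$ on $[0,x]$, with $V$ on $(x,x')$, and with $U_1$ on $[x',\infty]$. It remains to check openness at $x$ and $x'$. If $x\in U$, then $U_0$ meets $(x,x')$, so $(c,0)\in W$, and so $x\in V$. Thus $U$ contains a neighborhood of $x$. The case of $x'$ is symmetric.
\end{proof}

\begin{lemma}\label{L:inSR}
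$\Pl_\lambda\vec C(h)\in\xSR$.
\end{lemma}

\begin{proof}
Choose positive $e_1,\dots,e_5\in\Omega$, each infinitesimal over the real closure of the field generated by its predecessors. Let $K_0$ be the real closure of $\QQ(e_1,\dots,e_5)$. Let $\varphi_1$, $\varphi_2$ be $K_0$-ramps on $[1,2]$ and $[7,8]$, respectively. Define flat functions $u_1$, $u_2$, $u_3$ by $u_1(0)=u_2(0)=u_3(\infty)=0$ and, at all other arguments,
\[
u_1=e_4+(e_1-e_4)\varphi_1,\qquad u_2=e_5+(e_2-e_5)\varphi_2,\qquad u_3=e_3 .
\]
Let $m\in\{1,2,3\}$. For $0<x\leq2$ we have $u_2(mx)=e_5$ and $u_1(x)\geq e_4$. For $x\geq2$ we have $u_2(mx)\leq e_2$ and $u_1(x)=e_1$. Hence
\begin{equation}\label{E:small}
0<u_2(mx)<u_1(x)^n\qquad\text{for all }x\in(0,\infty]\text{ and }n\geq1 .
\end{equation}

We claim that $\{u_1,u_2\circ h_m,u_3\}$ is tame. By Lemma~\ref{L:ramp}, applied twice, the constants from $K_0$ together with $\varphi_1$ and $\varphi_2\circ h_m$ form a tame set. So only openness at $0$ and $\infty$ is in question. For $W$ open and semialgebraic over $\kk$, the choice of the $e_i$ ensures that
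\[
(0,0,e_3)\in W\Rightarrow(e_4,e_5,e_3)\in W,\qquad (e_1,e_2,0)\in W\Rightarrow(e_1,e_2,e_3)\in W .
\]
This proves the claim.

Starting from $S_i=\{u_i,u_3\}$, for $i=1,2$, we add ramps one at a time, keeping the three sets $S_1\cup(S_2\circ h_m)$ tame. At each stage these sets are finite and consist of flat functions. Let $x\in\QQ_{>0}$, and let $I$ be a short enough open interval having $x$ as an endpoint, on a prescribed side. All the functions in the three sets are then constant on each of $I$, $h_2^{-1}[I]$, $h_3^{-1}[I]$, with values in some countable real closed field $K$. By Lemma~\ref{L:ramp}, we may add a $K$-ramp on the closure of $I$ to either $S_1$ or $S_2$. After $\omega$ steps, each $S_i$ contains, for each $x\in\QQ_{>0}$, a ramp starting at $x$ and a ramp ending at $x$.

Adjoin to $T$ a point $o$, fixed by every $h_m$. For $i=1,2$, let $B_{i3}$ be the $f$-ring of functions $T\cup\{o\}\to\Omega$ generated by $\QQ$ and by
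\[
u_i,\quad u_3,\quad u_i\varphi,\quad u_3(1-\varphi)\qquad(\varphi\text{ a ramp in }S_i),
\]
these functions being given the value $0$ at $o$. Let $B^{[m]}$ be the $f$-ring generated by $B_{13}$ and $B_{23}\circ h_m$.

The displayed generators take infinitesimal values, and they are polynomials in members of a tame set. Any element $f$ of one of these rings is a continuous $\kk$-semialgebraic function of the generators. So $f$ vanishes nowhere if $f(o)\neq0$, and $\coz f\in\cO(T)$ if $f(o)=0$. Identifying $T\cup\{o\}$ with the top of $\cE(T)$, we obtain homomorphisms $\seq f\mapsto\coz f$ from $\Idr B_{i3}$ and $\Idr B^{[m]}$ to $\cE(T)$. Their ranges contain all intervals $(x,\infty]$ and $[0,x)$, so they are onto.

Finally, set
\[
B_\varnothing=\QQ,\qquad B_i=\QQ[X_i],\qquad B_{12}=\QQ[X_1,X_2]^3,\qquad B_{123}=B^{[1]}\times B^{[2]}\times B^{[3]}.
\]
The polynomial rings are totally ordered by making each $X_i$ a positive infinitesimal, with $X_2<X_1^n$ for all $n$. Map $B_1$, $B_2$ diagonally into $B_{12}$. Map $B_i$, $B_3$ into $B_{i3}$ by $X_j\mapsto u_j$. Map into $B^{[m]}$ by inclusion from $B_{13}$, by $f\mapsto f\circ h_m$ from $B_{23}$, and by $(X_1,X_2)\mapsto(u_1,u_2\circ h_m)$ from the $m$th factor of $B_{12}$. By \eqref{E:small}, evaluation of polynomials at each point of $T\cup\{o\}$ preserves the order. So $\vec B$ is a cube of $f$-rings.

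For a polynomial $f$, send $\seq f$ to $0$ if $f=0$, to $1$ if $f$ has nonzero constant term, and to $\ba$ otherwise. Together with the maps $\coz$, this defines a surjective morphism $\Idr\vec B\to\vec C(h)$. Apply Lemma~\ref{L:basic}.
\end{proof}

Lemmas~\ref{L:C}, \ref{L:notR}, and~\ref{L:inSR} together give the following.

\begin{theorem}\label{T:III}
There is a lattice in $(\xl\cap\xSR)\setminus\xR$, of cardinality $\lambda^{++}$, which is $\equiv_\lambda$ to a member of $\xl\cap\xR$.
\end{theorem}

\section{An $\ell$-representable lattice outside $\xSR$}\label{S:chain}

Let $K$ be a real closed field, of any cardinality. Let $M$ be the real closure of $K(\varepsilon)$, where $\varepsilon>0$ is infinitesimal over $K$. Let $w\colon M^\times\to\QQ$ be the valuation whose ring is the convex hull of $K$, with $w(\varepsilon)=1$. In this section $T$ is the interval $[0,1]$ of $M$.

\begin{lemma}\label{L:interval}
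$\cO(T)\in\xl$.
\end{lemma}

\begin{proof}
We first partition $T$ into countable pieces. Let $X_n$ be the set of roots in $M$ of nonzero polynomials in $K[\varepsilon,X]$ of total degree at most $n$. Then $M=\bigcup_nX_n$. By taking resultants, we find $d_n$ such that every nonzero difference $z$ of two elements of $X_n$ is a root of a polynomial $P\in K[\varepsilon,X]$, of total degree at most $d_n$, with $P(\varepsilon,0)\neq0$. This forces $w(z)\leq d_n$. So each coset of the open convex subgroup $N_n=\{z\mid w(z)>d_n\}$ contains at most one point of $X_n$. It follows that the closure $H$ of $\ZZ[\varepsilon]$ in $M$ is a countable group.

We define a tree of convex sets $J$, the \emph{blocks}, each with a \emph{skeleton} $S_J\subseteq J$. The only block of level $0$ is $T$, with $S_T=H\cap T$. Let $J$ be a block of level $n$. Its children are the nonempty intersections of a convex component of $J\setminus S_J$ with a coset of $N_n$. They are open in $M$, because $H$ is closed. In each child $J'$ pick a point $x$, belonging to $X_n$ if possible, and set $S_{J'}=(x+H)\cap J'$.

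A point of $T\cap X_n$ lies in a skeleton of level at most $n+1$, so the skeletons partition $T$. Each $S_J$ is countable. Since $\varepsilon^n\to0$, each of its points is a limit of $S_J$ from both sides (from one side, for $0$ and $1$).

Let $\hat T$ be the Dedekind completion of $T$, which is compact and connected. Let $\hat J$ be the convex hull of $J$ in $\hat T$, which is open. By induction on levels, choose a countable field $k_J\subseteq\RR$ and a continuous isotone map $t_J\colon\hat T\to[0,1]\subseteq\RR$ as follows. Set $k_T=\QQ$. Take an order-isomorphism from $S_J$ onto $k_J\cap(0,1)$ (onto $\QQ\cap[0,1]$ if $J=T$), and extend it by suprema to obtain $t_J$. For each child $J'$ of $J$, the map $t_J$ is constant on $\hat J'$; let $k_{J'}$ be generated by $k_J$ and that constant. Note that $t_J$ takes only the values $0$ and $1$ outside $\hat J$, and that $t_J^{-1}\{t_J(s)\}=\{s\}$ for $s\in S_J$.

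Let $G$ be the $\ell$-group of real functions on $\hat T$ generated by all $\varphi\circ t_J$, where $\varphi$ is continuous and piecewise affine, with coefficients and breakpoints in $k_J$. For $J\neq T$, we also require $\varphi$ to be an integer constant near $0$ and an integer constant near $1$. We claim that every $f\in G$ has the following property:
\begin{itemize}
\item[$(*)$] If $f(z)=0$, then either $f$ vanishes near $z$, or $z\in S_J$ for some $J$ and, on each side of $z$, $f$ is locally a real multiple of $t_J-t_J(z)$.
\end{itemize}

Among continuous functions, $(*)$ is preserved by $\vee$ and $\wedge$. So we may assume that $f$ is a finite sum $\sum_J\varphi_J\circ t_J$. Suppose that $f(z)=0$ and that $f$ does not vanish near $z$. Then some summand, with index $J$, is not constant near $z$. Hence $z\in\hat J$, and $z\notin\hat J'$ for every block $J'\subsetneqq J$. The summands indexed by proper ancestors of $J$ are constant near $z$, with values in $k_J$. For every other block $J'\neq J$ we have $z\notin\hat J'$, so the summand is an integer constant near $z$.

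Thus $f=\psi\circ t_J$ near $z$, where $\psi$ is piecewise affine over $k_J$ and is not constant near its zero $t_J(z)$. This forces $t_J(z)\in k_J$, and also $t_J(z)\notin\{0,1\}$ if $J\neq T$. So $z\in S_J$, and $(*)$ follows.

By $(*)$ and compactness, the boundary of $\coz f$ is a finite subset of $T$. So $\coz f$ is determined by $T\cap\coz f$, which belongs to $\cO(T)$. If $\coz f\subseteq\coz g$, then $(*)$ gives an inequality $|f|\leq n|g|$ near each point, hence on all of $\hat T$. Therefore $\seq f\mapsto T\cap\coz f$ embeds $\Idl G$ into $\cO(T)$. For $s\in S_J$, suitable functions $\varphi\circ t_J$ yield the sets $[0,s)$ and $(s,1]$. So the embedding is onto.
\end{proof}

\begin{theorem}\label{T:V}
There is a lattice in $\xl\setminus\xSR$ which is $\equiv_\lambda$ to a member of $\xl\cap\xR$.
\end{theorem}

\begin{proof}
Let $\Lambda_1$ be a $\lambda$-saturated dense chain without endpoints. Let $K$ be a Hahn field over $\RR$ whose value group is divisible, with nonzero Archimedean classes ordered as the opposite of $\Lambda_1$. Let $V$ be the convex hull of $\ZZ$ in $K$. The nonzero elements of $\Idr V$ then form the chain $\Lambda_1\oplus\{1\}$. With $T$ as above, choose a $\lambda$-saturated dense chain $\Lambda_2$ without endpoints such that $|\Lambda_2|>|T|$. Set
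\[
D_i=\cO(T)\oplus\Lambda_i\oplus\{1\}\qquad(i=1,2).
\]

The partial isomorphisms of size less than $\lambda$ from $\Lambda_1$ to $\Lambda_2$, extended by the identity on $\cO(T)\cup\{1\}$, show that $D_1\equiv_\lambda D_2$. Let $G$ be as in Lemma~\ref{L:interval}, and let $H_i$ be a totally ordered group whose nonzero Archimedean classes form the chain $\Lambda_i\oplus\{1\}$. Then $D_i\cong\Idl(H_i\lex G)$, so $D_i\in\xl$.

We show that $D_1\in\xR$. Let $\mathfrak m$ be the set of continuous semialgebraic functions $T\to M$ all of whose values are infinitesimal over $K$. Then $A=V+\mathfrak m$ is an $f$-ring, with $A/\mathfrak m\cong V$. For $c\in V\setminus\{0\}$ and $f\in\mathfrak m$, we have $\seq{c+f}=\seq c>\seq f$.

Let $f,g\in\mathfrak m$ with $\coz f\subseteq\coz g$. The \L ojasiewicz inequality gives $|f|^n\leq c|g|$ with $c\in M$. As $|f|$ attains its maximum, which has positive valuation, $c|f|^{n'}\leq1$ for some $n'$. Thus $|f|^{n+n'}\leq|g|$, and so $\seq f\leq\seq g$. Moreover, every member of $\cO(T)$ is the cozero set of a member of $\mathfrak m$. Hence $\Idr A\cong D_1$.

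Suppose now that $B$ is an $f$-ring and that $\mu\colon\Idr B\to D_2$ is onto. Pick $x,y,z_c\in B^+$, for $c\in\Lambda_2$, with $\mu\seq x=(0,1]$, $\mu\seq y=[0,1)$, and $\mu\seq{z_c}=c$. The sets
\[
U_c=\mu\seq{(x-z_cy)^+}\subseteq(0,1],\qquad W_c=\mu\seq{(z_cy-x)^+}\subseteq[0,1)
\]
are disjoint, and $1\in U_c$ because $x\leq z_cy+(x-z_cy)^+$. Since $|\Lambda_2|>|\cO(T)|$, there are $c<d$ with $U_c=U_d$. From $z_d\leq z_c+(z_d-z_c)^+$ we get $\mu\seq{(z_d-z_c)^+}\geq d$. Hence the inequality
\[
(z_d-z_c)^+y\leq(z_dy-x)^++(x-z_cy)^+
\]
yields $[0,1)\subseteq W_d\cup U_c$. So $T$ is the disjoint union of $W_d$ and $U_d$, with $0\in W_d$ and $1\in U_d$. This contradicts connectedness, so $D_2\notin\xSR$.
\end{proof}

\section{A Cevian lattice outside $\xSl$}\label{S:cevian}

For an algebra $X$, let $X^{(\omega)}$ be the algebra of eventually constant sequences in $X$. It is a directed union of finite powers of $X$, so this construction commutes with $\Idl$ and $\Idr$. Write $R=R_{123}$.

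\begin{notation}
The cubes $\vec V$ and $\vec W$ both consist, below the top node, of the lattices $R_p$ with the pullback maps.

The top node $V_{123}$ is the product of three copies of $R^{(\omega)}$, indexed by the faces. For a face $q$, the $q$-component of the arrow $R_p\to V_{123}$ is the composite
\[
R_p\to R_{p\cap q}\to R\to R^{(\omega)}
\]
of restriction, pullback, and the diagonal.

The top node $W_{123}$ is $R^3\times V_{123}$. The $V_{123}$-component of the arrow $R_p\to W_{123}$ is as above. Its component in the $m$th copy of $R$ is the usual pullback if $p\neq13$. For $p=13$, it is the pullback along $(x_1,x_2,x_3)\mapsto(\sigma_m(x_1),\sigma_m(x_3))$.
\end{notation}

The twist does not affect the germs $\ba_1=\{x_1>0\}$ and $\ba_3=\{x_3>0\}$, so $\vec W$ is commutative.

\begin{lemma}\label{L:VW}
We have $\Pl_\lambda\vec V\in\xl\cap\xR$ and $\Pl_\lambda\vec W\equiv_\lambda\Pl_\lambda\vec V$. Moreover, $\Pl_\lambda\vec W$ has countably based differences.
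\end{lemma}

\begin{proof}
Replacing each $R_p$ by $A_p$ in the definition of $\vec V$ gives a cube of $f$-rings that $\Idr$ sends to $\vec V$.

An order-isomorphism $\QQ_{>0}\cong\Gamma$ identifies $L_p$ with $R_p$ for $p\neq123$, compatibly with pullbacks and restrictions. For each face $q$, the pullback $R_q\to R$ is closed, since $1$ is an order-unit of $A_{123}$. By Theorem~\ref{T:PW}, it is induced by an $\ell$-homomorphism $G_q\to H_q$ with $\Idl H_q\cong R$. The maps $G_p\to G_{p\cap q}\to G_q\to H_q\to H_q^{(\omega)}$ define a cube of $\ell$-groups, with top node $\prod_qH_q^{(\omega)}$, that $\Idl$ sends to $\vec V$. Thus $\Pl_\lambda\vec V\in\xl\cap\xR$, and $\vec V$ has closed arrows.

For a face $q$, define $\theta_q\colon W_{123}\to V_{123}$ in two steps. First, if $q=13$, apply to the $m$th copy of $R$ the inverse of the pullback along $(x_i)_i\mapsto(\sigma_m(x_i))_i$. Then insert the three $R$-coordinates at the beginning of the sequence indexed by $q$. This is an isomorphism, and it commutes with the arrows from $R_q$. So Lemma~\ref{L:equiv} applies. It also follows that $\vec W$ has closed arrows, so Lemma~\ref{L:basic}(2) applies.
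\end{proof}

\begin{lemma}\label{L:cev}
$\Pl_\lambda\vec W$ is Cevian.
\end{lemma}

\begin{proof}
For $|p|\geq2$, let $\Phi_p$ consist of a symbol $\infty$ and of all nonnegative germs in $A_p$ that vanish at the origin. Let $\Phi_i=\{0,x_i,\infty\}$ and $\Phi_\varnothing=\{0,\infty\}$. Form a cube of sets $\vec\Psi$ from the $\Phi_p$, just as $\vec W$ was formed from the $R_p$. All maps fix $\infty$, and the twisted maps are taken to be
\[
f\longmapsto\sigma_m^{-1}\bigl(f(\sigma_m(x_1),\sigma_m(x_3))\bigr).
\]
They fix $0$, $x_1$, and $x_3$, so $\vec\Psi$ is commutative.

Let $d(f,g)$ be the germ of the set where $f>g$. Since each $\sigma_m^{-1}$ is strictly increasing, $d$ defines a morphism of cubes of sets $\vec\Psi\times\vec\Psi\to\vec W$. It therefore acts pointwise on the planks. The morphism $f\mapsto d(f,0)$ is onto at each node. So for each $a\in\Pl_\lambda\vec W$ we may choose $f_a\in\Pl_\lambda\vec\Psi$ with $d(f_a,0)=a$. Set $a\sd b=d(f_a,f_b)$. The three Cevian laws hold because the functions take their values in a chain.
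\end{proof}

\begin{theorem}\label{T:VII}
There is a Cevian lattice outside $\xSl$, of cardinality $\lambda^{++}$ and with countably based differences, which is $\equiv_\lambda$ to a member of $\xl\cap\xR$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:VW} and~\ref{L:cev}, it remains to show that $\Pl_\lambda\vec W\notin\xSl$. Suppose otherwise. By Lemma~\ref{L:config}, some configuration respects the terms $g_j-qg_i$, for $q=1,2$, on every face $ij$ with $i<j$. Parametrize that face by the half-branches $x_j=\gamma(x_i)$, and consider the sets $Z_{ij}^q\subseteq\Gamma$ of Lemma~\ref{L:zero}.

Fix $\alpha\in Z_{12}^1$. For $\beta\in\Gamma$, the curve germ $t\mapsto(t,\alpha(t),\beta\alpha(t))$ defines a point of the $m$th copy of $R$, hence a point of $W_{123}$. Its traces on $12$, $23$, $13$ are $\alpha$, $\beta$, and $\sigma_m\beta\alpha\sigma_m^{-1}$, respectively. At this point $g_1=g_2$, so the conditions $g_3=qg_2$ and $g_3=qg_1$ are equivalent. Therefore
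\[
Z_{13}^q=\sigma_m\,Z_{23}^q\,\alpha\,\sigma_m^{-1}\qquad(m=1,2,3;\ q=1,2).
\]
As $\sigma_1$ is the identity, $Z_{13}^q$ is invariant under conjugation by $\sigma_2$ and by $\sigma_3$. Conjugation preserves the order, so $\zeta_q=\max Z_{13}^q$ commutes with $\sigma_2$ and $\sigma_3$.

The semialgebraic germ $\zeta_q(t)/t$ is thus invariant under $t\mapsto2t$, so it is a constant $c>0$. Commutation with $\sigma_3$ gives $c=c^2$. Hence $\zeta_1=\zeta_2=\sigma_1$. At this point of the face $13$ we get $g_1=g_3=2g_1$, although $g_1>0$, a contradiction.
\end{proof}

\section{Seven equivalent lattices}

\begin{theorem}\label{T:main}
For every infinite cardinal $\lambda$, there are seven pairwise $\Linf$-equivalent lattices, one in each region of Table~\textup{\ref{T:regions}}, all Cevian and with countably based differences.
\end{theorem}

\begin{proof}
Replacing $\lambda$ by $\lambda^+$ if necessary, we may assume that $\lambda$ is regular. Let $P_1$, $P_2$, $P_3$, $P_4$ be the lattices of Theorems~\ref{T:II}, \ref{T:III}, \ref{T:V}, \ref{T:VII}, respectively. Choose $Q_i\in\xl\cap\xR$ with $P_i\equiv_\lambda Q_i$. For $I\subseteq\{1,2,3,4\}$, set
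\[
D(I)=\prod_{i\in I}P_i\times\prod_{i\notin I}Q_i .
\]
These lattices are pairwise $\Linf$-equivalent. They are Cevian and have countably based differences, since all the factors do. A finite product belongs to one of $\xl$, $\xR$, $\xSl$, $\xSR$ iff all its factors do. Hence, for $I$ equal to
\[
\varnothing,\quad\{1\},\quad\{2\},\quad\{1,2\},\quad\{3\},\quad\{1,3\},\quad\{4\},
\]
the lattice $D(I)$ lies in region I, II, III, IV, V, VI, VII, respectively.
\end{proof}

\begin{corollary}
A class of lattices that is closed under $\Linf$-equivalence, and contains one of the seven regions, meets all of them. In particular, no class of $\Linf$ sentences about compact open sets characterizes
\begin{itemize}
\item the $\ell$-spectra among the real spectra;
\item the real spectra among those $\ell$-spectra that are spectral subspaces of real spectra;
\item the spectral subspaces of real spectra among the $\ell$-spectra;
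\item the spectral subspaces of $\ell$-spectra among the spaces with Cevian dual.
\end{itemize}
\end{corollary}

Now take $\lambda=\omega$ in Theorems~\ref{T:II} and~\ref{T:VII}. Together with the results of \cite{PW1,PW2} on cardinality $\aleph_1$, quoted in the Introduction, this gives exact bounds.

\begin{corollary}\label{C:sharp}
Among lattices with countably based differences, the least cardinality of a member of $\xR\setminus\xl$ is $\aleph_2$, and so is the least cardinality of a Cevian lattice outside $\xSl$.
\end{corollary}

By Theorem~\ref{T:III} and \cite{RAlg}, the least cardinality of a member of region III is $\aleph_1$ or $\aleph_2$. We do not know which.

\section{A non-$\ell$-representable retract}

Let $H$ be the $\ell$-group of continuous piecewise polynomial functions on the real interval $[1,2]$, with coefficients and breakpoints in $\kk$. Set $T=[1,2]\cap\kk$. Taking cozero sets defines a homomorphism $\rho\colon\Idl(\ZZ\lex H)\to\cE(T)$.

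Call $f\in H$ \emph{simple} if, on each side of each of its zeros, it either vanishes locally or has nonzero one-sided derivative. The nonnegative simple functions form a sublattice of $H$. Two of them with the same cozero set generate the same $\ell$-ideal, by compactness. Every member of $\cO(T)$ is the cozero set of one of them. Hence they define a lattice homomorphism $\iota\colon\cE(T)\to\Idl(\ZZ\lex H)$ with $\rho\iota=\mathrm{id}$.

Let $\vec B$ be the cube of $\ell$-groups with $B_p=G_p$ for $p\neq123$, and with
\[
B_{123}=G_{123}\times(\ZZ\lex H).
\]
The arrows are the pullbacks and, in the last factor, the substitution $(x_1,x_2,x_3)=(1,t,t^2)$. Let $\vec N$ be obtained from $\Idl\vec B$ by composing with $\rho$ in the last factor, so that $N_{123}=L_{123}\times\cE(T)$.

\begin{lemma}\label{L:retract}
$\Pl_\omega\vec N$ is a retract of a member of $\xl$.
\end{lemma}

\begin{proof}
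For $f$ in $F_{12}$, $F_{13}$, $F_{23}$, the substitution gives $f(1,t)$, $f(1,t^2)$, $tf(1,t)$, respectively. These functions are simple, so $\iota\rho$ fixes the ideals they generate. Hence $\iota$ induces a morphism $\vec N\to\Idl\vec B$, which is a section of the morphism induced by $\rho$. Apply Lemma~\ref{L:basic}.
\end{proof}

\begin{theorem}\label{T:retract}
Some member of $\xl$ has a retract of cardinality $\aleph_2$ that is not in $\xl$. No such retract has smaller cardinality.
\end{theorem}

\begin{proof}
Complete normality and countably based differences both pass to retracts, so the second statement follows from \cite{PW2}. For the first, suppose that $\mu\colon\Idl A\to\Pl_\omega\vec N$ is an isomorphism. By Lemma~\ref{L:config}, some configuration respects all terms on $12$ and $13$, and the terms $g_3-qg_2$, for $q=1,2,3$, on $23$. Parametrize the face $ij$, for $i<j$, by $x_j/x_i$. For $x,y\in\QQ_{>0}$, let $r(x)$ be $[g_2:g_1]$ at the arc $\xi_x$ of $N_{12}$, and let $s(y)$ be $[g_3:g_1]$ at the arc $\xi_y$ of $N_{13}$.

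We first show that $r$ and $s$ are power functions. By Lemma~\ref{L:zero}, pick $u_q\in Z_{23}^q$ and $y_0\in Z_{13}^1$. Computing at the arc of $N_{123}$ given by the ray through $(1,x,u_qx)$, we get $s(u_qx)=q\,r(x)$. Hence
\[
r(x)=s(u_1x),\qquad s(yu_q/u_1)=q\,s(y).
\]
Let $U$ be the multiplicative group generated by $u_2/u_1$ and $u_3/u_1$. There is thus a homomorphism $\chi$ from $U$ onto $2^\ZZ3^\ZZ$ with $s(uy)=\chi(u)s(y)$. In particular $U$ is not cyclic, so it is dense in $\RR_{>0}$.

The sets $\{s>1\}$ and $\{s<1\}$ are the intersections with $\QQ_{>0}$ of the two sets $\mu_{13}\seq{(g_3-g_1)^\pm}$. So they are open, and the first contains all large rationals. If $u\in U$ and $u>1$, then $\chi(u)^n=s(u^ny_0)>1$ for large $n$. Thus $\chi$ is increasing, and so $\chi(u)=u^e$ for some real $e>0$. By openness and the density of $Uy_0$, we have $s\leq1$ below $y_0$ and $s\geq1$ above $y_0$. Apply this to $uy$, with $u\in U$ tending to $y_0/y$ from either side. We obtain
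\[
s(y)=(y/y_0)^e,\qquad r(x)=(x/x_0)^e,\qquad\text{where }x_0=y_0/u_1\in\QQ .
\]

Next we show that $e=1$. The first component of $\mu_{123}\seq{(g_3-g_1-g_2)^+}$ is a finite union of relatively open polyhedral cones. For $x,y\in\QQ_{>0}$, it contains $(1,x,y)$ iff $s(y)>1+r(x)$. Taking closures, we see that $x\mapsto(1+(x/x_0)^e)^{1/e}$ is piecewise affine on $\RR_{>0}$. For $e\neq1$ this function is strictly convex or strictly concave. So $e=1$.

Finally, let $\nu\colon\Idl A\to\cE(T)$ be the second component of $\mu_{123}$. It is an ideal quotient. For rational $t\in[1,2]$, the arc $\xi_t$ on that component has traces $\xi_t$ on $12$ and $\xi_{t^2}$ on $13$. Normalizing $v(g_1)=1$ at this arc, we get $v(g_2)=t/x_0$ and $v(g_3)=t^2/y_0$. Choose an integer $n\geq1$ with $nx_0,ny_0\in\ZZ$, and set
\[
f=nx_0g_2-ng_1,\qquad f'=ny_0g_3-2nx_0g_2+ng_1 .
\]
Then $v(f)=n(t-1)$ and $v(f')=n(t-1)^2$. So $\nu\seq f$ and $\nu\seq{f'}$ are members of $\cO(T)$ that omit the point $1$ and contain all rationals in $(1,2]$. Hence $\nu\seq f\subseteq\nu\seq{f'}\cup(c,2]$ for some rational $c\in(1,2)$.

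Since $\nu$ is an ideal quotient, there are $d\in A^+$ and an integer $n'$ such that $\nu\seq d=(c,2]$ and $|f|\leq n'(|f'|+d)$. For rational $t\in(1,c)$ we have $d=0$ at $\xi_t$, so $t-1\leq n'(t-1)^2$. This fails for $t$ close to $1$, a contradiction.
\end{proof}

Stone duality turns this into the following statement.

\begin{corollary}
There is an $\ell$-spectrum with a spectral retract, having $\aleph_2$ compact open subsets, that is not an $\ell$-spectrum.
\end{corollary}

\end{document}
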